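\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tA}{\tilde A}
\newcommand{\tK}{\tilde K}
\newcommand{\cV}{{\cal V}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\title{\bf Complete mode elimination: an iteration method for solitary waves with the optimal convergence rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We turn the mode elimination technique of Lakoba and Yang into a method that finds by itself all the modes that have to be eliminated. We prove that it converges locally to every nondegenerate solitary wave, whatever the number of its unstable modes. For a localized potential in $d$ dimensions, the error after $\nu$ evaluations of the equation is at most $[(\Gamma+o(1))\,\nu^{-2/d}]^{\nu}$, where $\Gamma$ is given explicitly by the Weyl coefficients of the linearized operator. No deterministic method can guarantee a smaller constant for all problems with these coefficients. The quadratically convergent Newton--Krylov method cannot guarantee less than $4^{2/d}\Gamma$.

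\bigskip\noindent
{\bf Mathematical subject codes}: 35Q55, 65B99, 65F10, 65J15, 65Y20.

\section{Introduction}

Stationary solitary waves of a Hamiltonian equation in $d$ spatial dimensions are the localized solutions of
\begin{equation}
L_0u\equiv -Mu+F({\bf x},u)=0, \label{eq}
\end{equation}
where $M$ is self-adjoint; typically $M=\mu-\nabla^2$. The Petviashvili method \cite{Pet,PS} and its generalization \cite{gP} find fundamental solutions of (\ref{eq}) by removing one unstable mode from the iteration error. Lakoba and Yang \cite{ME} proposed to remove further modes in the same way. Removing guessed unstable modes gives access to some nonfundamental waves. Removing the slow mode $u_n-u_{n-1}$ speeds up the iterations severalfold. These conclusions rest on linearized arguments and on experiments, and the gain is a better factor of linear convergence.

Other methods have since become available for (\ref{eq}): squared-operator iterations \cite{SO}, a modified conjugate gradient method \cite{CG}, Newton--conjugate-gradient methods \cite{NCG}, and extrapolation and Anderson acceleration \cite{AD}. For general nonlinear equations there are inexact Newton methods \cite{DES}, nonlinear GMRES \cite{HRX}, and schemes that carry Krylov vectors from one Newton step to the next \cite{Parks,GS,WWM}. Griewank \cite{Gr} proved that Broyden-like methods converge superlinearly when the initial error of the Jacobian is compact. The sharpest rates that we know of concern {\em linear} equations. They are the singular value bounds of Winther and Moret \cite{Wi,Mo}, developed further in \cite{Bl,FKLR}, and the potential-theoretic estimates of Nevanlinna \cite{Ne} and of Beckermann and Kuijlaars \cite{BK}. To our knowledge, the best rate per evaluation of the {\em nonlinear} equation has not been determined.

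Here we determine it. In Section 2 we define a constant $\Gamma$, show that it governs polynomial iterations even after a non-self-adjoint perturbation, and prove that no deterministic method can guarantee a smaller one. Section 3 contains the main result, Theorem 3. There we introduce the {\em complete mode elimination}, which needs no step size, no Jacobian and no guess of any mode. We prove that its error $\varepsilon_\nu$ after $\nu$ evaluations satisfies
\begin{equation}
\limsup_{\nu\to\infty}\ \nu^{2/d}\,\varepsilon_\nu^{1/\nu}\le\Gamma . \label{main}
\end{equation}
For instance, if $d=2$ and $F_u\ge0$ is localized, then $\Gamma=\frac{e}{8\pi}\int F_u\,d{\bf x}$. This is half of the constant that Moret's bound gives for the linearized equation. We also prove that the Newton--Krylov method can be slower than (\ref{main}) by an exponential factor. Section 4 applies the results to equations considered in \cite{ME}, and Section 5 summarizes them.

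\section{Convergence rates of polynomial iterations and the best possible rate}

Let $N$ be a positive definite self-adjoint operator, such as $c-\nabla^2$. Let $H$ be the real Hilbert space with the inner product $(f,g)=\int f\,Ng\,d{\bf x}$ and the norm $\|\cdot\|$. We write (\ref{eq}) as
\begin{equation}
G(u)\equiv-N^{-1}L_0u=0
\end{equation}
and measure the cost of a method by the number of evaluations of $G$. Each evaluation involves one inversion of $N$, as does each iteration in \cite{ME}. We use only the following two properties of $G$ in an open ball $\cal B$ centered at a solution $u_*$, so that coupled equations are covered as well.
\begin{itemize}
\item[(A)] The derivative $G'(u)$ is bounded, self-adjoint and Lipschitz continuous in $u$.
\item[(B)] $\dist(u,{\cal S})\le c_0\|G(u)\|$, where $\cal S$ is the set of solutions.
\end{itemize}
Property (B) follows from the usual nondegeneracy condition: $G'(u_*)$ is Fredholm, and its kernel is the tangent space of a smooth manifold of solutions (the translates of $u_*$, say). Indeed, any $u$ near $u_*$ can then be written as $v+h$ with $v$ on that manifold and $h\perp\ker G'(u_*)$, and $G(u)=G'(u_*)h+o(\|h\|)$.

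We will need one consequence of (A) and (B). If $v\in{\cal S}\cap{\cal B}$ and $A=G'(v)$, then
\begin{equation}
\|h\|\le c_0\|Ah\|\qquad\text{for all } h\perp\ker A. \label{gap}
\end{equation}
To see this, apply (B) to $v+th$. It gives solutions $v+tz_t$ with $\|h-z_t\|\le c_0\|Ah\|+O(t)$, and hence with $Az_t=O(t)$. A weak limit point $z$ of $z_t$ as $t\to0$ lies in $\ker A$. Thus $\|h\|\le\|h-z\|\le c_0\|Ah\|$.

Two quantities will describe the convergence rate. For a compact set $\Sigma\subset\mathbb R\setminus\{0\}$, the first is the classical convergence factor
\begin{equation}
R(\Sigma)=\inf_{\ell\ge1}\ \inf_{\deg p\le\ell,\ p(0)=1}\ \max_{\Sigma}|p|^{1/\ell}.
\end{equation}
For $\Sigma=[a,b]$ with $a>0$, it equals $(\sqrt b-\sqrt a)/(\sqrt b+\sqrt a)$.

The second applies when $A=I-K$ with $K$ compact and self-adjoint. This is the case if $N=M=\mu-\nabla^2$ and $F_u$ decays at infinity. Let ${\cal N}_\pm(t)$ be the number of eigenvalues of $\pm K$ greater than $t$, and suppose that
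\begin{equation}
\lim_{t\to0}t^{1/\alpha}{\cal N}_\pm(t)=\kappa_\pm,\qquad \alpha>0,\quad\kappa_++\kappa_->0. \label{weyl}
\end{equation}
For wave equations this is Weyl's law, with $\alpha=2/d$ (see Section 4). Define $\zeta>0$ and $\xi\in[-2\zeta,2\zeta]$ by
\begin{equation}
\frac1\pi\int_0^\pi(\xi+2\zeta\cos\varphi)_\pm^{1/\alpha}\,d\varphi=\kappa_\pm,
\qquad\text{and set}\qquad \Gamma=e^{\alpha}\zeta. \label{Gam}
\end{equation}
The pair $(\xi,\zeta)$ exists and is unique. Indeed, the ratio of the two integrals increases from $0$ to $\infty$ as $\xi/\zeta$ goes from $-2$ to $2$, and both are homogeneous in $(\xi,\zeta)$.

Below, $s_j(X)$ denotes the $j$th singular value of a bounded operator $X$, that is, its distance from the operators of rank less than $j$.

\head{Theorem 1} {\em Let $A$ be bounded, self-adjoint and invertible, with essential spectrum $\Sigma$. Let $E$ be compact, not necessarily self-adjoint, and let $\tA=A-E$ be invertible. For $x\in H$, put
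\[
\delta_n=\min\{\|p(\tA)x\|:\ \deg p\le n,\ p(0)=1\}.
\]
(i) Then $\limsup\delta_n^{1/n}\le R(\Sigma)$.

\noindent
(ii) If $A=I-K$ satisfies (\ref{weyl}) and $s_j(E)=o(j^{-\alpha})$, then $\limsup n^\alpha\delta_n^{1/n}\le\Gamma$.}

\medskip
Statement (i) is known \cite{Ne}. For $E=0$, statement (ii) is an analogue of the estimate of \cite{BK} for sequences of symmetric matrices, and its proof uses a bound similar to the Szeg\H o-type inequalities for Jacobi matrices \cite{KS}. We need (ii) for non-self-adjoint $\tA$, where the spectral theorem is not available. We obtain it by applying Moret's determinant argument \cite{Mo} to a Chebyshev polynomial of the operator, rather than to the operator itself.

\head{Proof of (i).} Fix $p$ with $p(0)=1$, and fix $\vartheta>\max_\Sigma|p|$. Since $p(\tA)-p(A)$ is compact, the spectrum of $p(\tA)$ outside the disk of radius $\vartheta$ consists of finitely many eigenvalues of finite multiplicity. Their spectral subspace is invariant under $\tA$. As $\tA$ is injective, this subspace is annihilated by $\pi(\tA)$ for some real polynomial with $\pi(0)=1$. Hence $\limsup_j\|\pi(\tA)p(\tA)^j\|^{1/j}\le\vartheta$, which gives (i).

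\head{Proof of (ii).} Put $\tK=K+E$, so that $s_j(\tK)=O(j^{-\alpha})$. If $\kappa_+=0$ or $\kappa_-=0$, we move the positive or negative part of $K$, respectively, into $E$. This preserves $\tK$ and the condition on $s_j(E)$.

Let $\omega$ be the distribution of $\xi+2\zeta\cos\varphi$ for $\varphi$ uniform in $[0,\pi]$. Its support ${\cal I}=[\xi-2\zeta,\xi+2\zeta]$ contains $0$. The Green function
\[
g(y)=\int\log|y-z|\,d\omega(z)-\log\zeta
\]
vanishes on $\cal I$ and is positive elsewhere. The monic Chebyshev polynomial $T$ of degree $\ell$ for $\cal I$ satisfies
\begin{equation}
|T(y)|\le2\zeta^\ell e^{\ell g(y)},\qquad y\in\mathbb R. \label{cheb}
\end{equation}

{\em Step 1.} We claim that the eigenvalues $\lambda_j$ of $K$ satisfy
\begin{equation}
\frac1n\sum_jg(n^\alpha\lambda_j)\ \longrightarrow\ \int_0^\infty\!\!\int g(ys^{-\alpha})\,d\omega(y)\,ds=\alpha. \label{sum}
\end{equation}
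The normalized counting functions $n^{-1}{\cal N}_\pm(tn^{-\alpha})$ are bounded by $Ct^{-1/\alpha}$ and tend to $\kappa_\pm t^{-1/\alpha}$. By (\ref{Gam}), these limits are the tails of the image of $d\omega(y)\,ds$ under $(y,s)\mapsto ys^{-\alpha}$. The function $g$ vanishes near $0$ on each side that carries eigenvalues, and $g'(y)=O(1/|y|)$ at infinity. Integration by parts and dominated convergence give the limit in (\ref{sum}).

For $s\ge1$ the inner integral is zero. For $s<1$ and $z\in{\cal I}$ we have $s^\alpha z\in{\cal I}$, and therefore
\[
\int\log|ys^{-\alpha}-z|\,d\omega(y)=-\alpha\log s+\log\zeta .
\]
So the inner integral equals $-\alpha\log s$, whose integral over $(0,1)$ is $\alpha$.

{\em Step 2.} If the vectors $\tK^jx$ are linearly dependent, then $\delta_n=0$ for large $n$. Otherwise, orthonormalize $x,\tK x,\dots$ to obtain $f_1,f_2,\dots$, and put
\[
h_j=(f_{j+1},\tK f_j)>0,\qquad\Pi_n=h_1\cdots h_n,\qquad\Pi_0=1 .
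\]
For any monic $p$ of degree $\ell$, the matrix with entries $(f_{i+\ell},p(\tK)f_j)$, $1\le i,j\le n$, is triangular. Its diagonal entries are $h_j\cdots h_{j+\ell-1}$. Its determinant, $\prod_{i=0}^{\ell-1}\Pi_{n+i}/\Pi_i$, is at most $\prod_{j\le n}s_j(p(\tK))$. We take $p(z)=n^{-\alpha\ell}T(n^\alpha z)$ and use $h_j\le\|\tK\|$ to get
\begin{equation}
\Pi_{n+\ell}^{\,\ell}\le C_\ell\,n^{-\alpha\ell n}\prod_{j\le n}\sigma_j,\qquad\sigma_j=s_j\big(T(n^\alpha\tK)\big), \label{det}
\end{equation}
with $C_\ell$ independent of $n$.

{\em Step 3.} Fix $\ell$ and a small $\epsilon>0$, and put $m=\lceil\epsilon n\rceil$ and $m'=2\ell m$. Let $X$ be $n^\alpha K$ with its $m$ eigenvalues of largest modulus replaced by zero. Then $\|X\|\le C\epsilon^{-\alpha}$. Up to an operator of rank at most $m$, $n^\alpha E$ equals some $Y$ with $\|Y\|\to0$ as $n\to\infty$. Thus $T(n^\alpha\tK)-T(X+Y)$ has rank at most $m'$, and $\|T(X+Y)-T(X)\|\to0$.

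Since $X$ is self-adjoint, (\ref{cheb}) gives, uniformly in $j$,
\[
\sigma_{m'+j}\le(1+o(1))\,2\zeta^\ell e^{\ell g_j}.
\]
Here $g_1\ge g_2\ge\dots$ are the nonzero numbers $g(n^\alpha\lambda_i)$, followed by zeros. For the first $m'$ singular values we split $T$ into linear factors and use Horn's inequality $\prod_{j\le m'}s_j(Z_1Z_2)\le\prod_{j\le m'}s_j(Z_1)s_j(Z_2)$. This gives
\[
\prod_{j\le m'}\sigma_j\le\prod_{j\le m'}\big[C(n/j)^\alpha\big]^\ell\le\exp\big[n\,O(\epsilon\log(1/\epsilon))\big].
\]
We insert these two bounds and (\ref{sum}) into (\ref{det}), and let $n\to\infty$ and then $\epsilon\to0$. The result is $\limsup n^\alpha\Pi_n^{1/n}\le2^{1/\ell}e^\alpha\zeta$. Since $\ell$ is arbitrary,
\begin{equation}
\limsup n^\alpha\Pi_n^{1/n}\le\Gamma. \label{Pi}
\end{equation}

{\em Step 4.} Let $B_n$ be the compression of $\tK$ to $\spn(f_1,\dots,f_n)$, and let $\chi_n(z)=\det(z-B_n)$. Then $\chi_n(\tK)f_1=\Pi_nf_{n+1}$. The polynomial $\chi_n(1-\lambda)/\chi_n(1)$ therefore gives
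\[
\delta_n\le\|x\|\,\Pi_n/|\det(I-B_n)| .
\]
For $z$ in that span, $\|(I-B_n)z\|\ge\|\tA z\|-h_n\|z\|$, and $h_n\to0$ by compactness. So for large $n$ all singular values of $I-B_n$ exceed a fixed positive number. In addition, the $j$th smallest of them is at least $1-s_j(\tK)$. Hence $\liminf|\det(I-B_n)|^{1/n}\ge1$, and (ii) follows from (\ref{Pi}). \hfill$\Box$

\medskip
We now show that $\Gamma$ cannot be lowered. By a {\em deterministic method} we mean any rule that chooses each evaluation point, and its current approximation, from the values of $G$ obtained so far.

\head{Theorem 2} {\em Let $H$ be infinite-dimensional, and fix $\alpha$, $\kappa_\pm$ and $\rho>0$. For every deterministic method started at $0$, there is a map $G(u)=u-Ku-f$ with $\|f\|=\rho$, $\|K\|\le1/2$ and $K$ self-adjoint satisfying (\ref{weyl}), for which the error after $\nu$ evaluations obeys $\liminf\nu^\alpha\varepsilon_\nu^{1/\nu}\ge\Gamma$.}

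\head{Proof.} Let $J$ be the symmetric tridiagonal matrix on $\ell^2$ with
\begin{equation}
J_{jj}=\xi\,(j+j_0)^{-\alpha},\qquad J_{j,j+1}=\zeta\,(j+j_0)^{-\alpha}, \label{jac}
\end{equation}
where $j_0$ is so large that $\|J\|\le1/2$.

We first check that $J$ satisfies (\ref{weyl}). Put $L=t^{-1/\alpha}$. For a fixed large $C$, the part of $J$ with indices above $CL$ has norm less than $t$. The first $\epsilon L$ indices contribute at most $\epsilon L$ eigenvalues. Split the remaining indices into blocks of length $\epsilon'L$. All these cuts change ${\cal N}_\pm(t)$ by a bounded amount. As $t\to0$ and then $\epsilon'\to0$, a block of $J/t$ of size $m$ located at $j\approx sL$ is close in norm to a Toeplitz matrix with eigenvalues $s^{-\alpha}(\xi+2\zeta\cos\frac{\pi i}{m+1})$, $1\le i\le m$. Summing over the blocks and finally letting $\epsilon\to0$, we get
\[
\frac{{\cal N}_\pm(t)}L\to\int_0^\infty\omega\{y:\pm ys^{-\alpha}>1\}\,ds=\kappa_\pm .
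\]

Next, let $(y_j)$ be the first column of $(I-J)^{-1}$. Let $J^{(j)}$ be $J$ with its first $j$ rows and columns deleted. The rows of $I-J$ after the $j$th give
\[
y_{j+1}=J_{j,j+1}\,[(I-J^{(j)})^{-1}]_{11}\,y_j .
\]
Since $\|J^{(j)}\|\to0$, all $y_j$ are positive and Stirling's formula yields
\begin{equation}
\log y_j=-\alpha j\log j+j\log\Gamma+o(j). \label{y}
\end{equation}

Finally, we use the resisting-oracle construction of Nemirovsky \cite{Nem}. Let $z_1,z_2,\dots$ be the evaluation points, and let $\hat u_\nu$ be the approximation after $\nu$ evaluations. Take a unit vector $f_1$. Successively choose unit vectors $f_{j+1}$ orthogonal to $f_1,\dots,f_j$, to $z_1,\dots,z_j$ and to $\hat u_0,\dots,\hat u_{j-1}$. Let $f=\rho f_1$, and let $K$ act as $J$ on the $f_j$ and as zero on their orthogonal complement. This definition is not circular, because $G(z_j)$ involves only $f_1,\dots,f_{j+1}$. The solution is $\rho\sum y_jf_j$, while $\hat u_\nu\perp f_{\nu+2}$. Hence $\varepsilon_\nu\ge\rho\,y_{\nu+2}$, and (\ref{y}) completes the proof. \hfill$\Box$

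\section{Complete mode elimination for nonlinear equations}

Fully eliminating a mode $\phi$, as in \cite{ME}, amounts to making a Newton correction along $\phi$. We make this correction along all modes found so far. We use its least-squares form, so that the sign of $G'$ does not matter. Reusing Krylov vectors in later Newton steps is not a new idea \cite{Parks,GS}. What is specific to our method is how new modes are chosen and when old ones are updated.

The method stores orthonormal modes $q_1,\dots,q_n$ and their approximate images $w_1,\dots,w_n$ under $G'$. Initially $n=0$. For $y\in\mathbb R^n$ we write $Qy=\sum y_jq_j$ and $Wy=\sum y_jw_j$. At stage $k=0,1,\dots$ we put
\[
r_k=G(u_k),\qquad\rho_k=\|r_k\|,\qquad\eta_k=2^{-k}\sqrt{\rho_0},
\]
and stop if $r_k=0$. To {\em measure} $q_j$ at stage $k$ means to set
\begin{equation}
w_j=\frac{G(u_k+\tau q_j)-r_k}{\tau},\qquad\tau=\rho_k/j, \label{meas}
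\end{equation}
which costs one evaluation. Stage $k$ has three parts.
\begin{itemize}
\item[(a)] Measure again each mode that was last measured at a stage $i$ with $\rho_i>\eta_k^2$.
\item[(b)] While $\min_y\|r_k-Wy\|>\eta_k\rho_k$, do the following. Choose a unit vector $q_{n+1}\in\spn(r_k,w_1,\dots,w_n)$ orthogonal to $q_1,\dots,q_n$, measure it, and increase $n$ by one.
\item[(c)] Set $u_{k+1}=u_k-Qy$, where $y$ minimizes $\|r_k-Wy\|$.
\end{itemize}
If the $\nu$th evaluation falls in stage $k$, we define $\varepsilon_\nu$ to be the error of $u_k$. All evaluations are counted, including those of $r_k$ and those in part (a).

\head{Theorem 3} {\em Assume (A) and (B). Let $\|u_0-u_*\|$ be less than half the radius of $\cal B$. Let $\rho_0$ be below a threshold that depends only on that radius and on the constants in (A) and (B). Then the method is well defined and converges to a solution $u_\infty$ with $\|u_\infty-u_0\|\le3c_0\rho_0$. Moreover:

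\noindent
(i) If $\Sigma$ is the nonzero essential spectrum of $G'(u_\infty)$, then
\[
\limsup\varepsilon_\nu^{1/\nu}\le R(\Sigma).
\]
(ii) If $G'(u_\infty)=I-K$ and $K$ satisfies (\ref{weyl}), then
\[
\limsup\nu^\alpha\varepsilon_\nu^{1/\nu}\le\Gamma .
\]}

Thus no finite set of unstable or slow modes affects either rate. By Theorem 2, the bound in (ii) is the best possible even among linear problems.

The idea of the proof is as follows. The right-hand side changes at every stage and the Jacobian is known only approximately. Nevertheless, the modes from all stages, taken modulo zero modes, span {\em exactly one} Krylov space. It is the Krylov space of an operator that differs from $G'(u_\infty)$ by a term with rapidly decaying singular values, so Theorem 1 applies to it.

\head{Proof.} The constants $C$ in Steps 1--4 depend only on those in (A) and (B). We take $\eta_0=\sqrt{\rho_0}\le1/8$ sufficiently small relative to them. Let $\cV_n=\spn(q_1,\dots,q_n)$, and let $n_k$ be the number of modes at the start of stage $k$.

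We prove by induction that each stage $i$ is well defined and finite, and that
\begin{equation}
\rho_{i+1}\le2\eta_i\rho_i,\qquad\|u_{i+1}-u_i\|\le2c_0\rho_i. \label{ind}
\end{equation}
Suppose that this holds for $i<k$. Then $\rho_{i+1}\le\rho_i/4$ for $i<k$, and so $\rho_i\le\eta_i^2$ for $i\le k$. By (B) there is a solution $v$ within $2c_0\rho_k$ of $u_k$. Hence
\begin{equation}
\|u_i-v\|\le3c_0\rho_i\qquad(i\le k). \label{v}
\end{equation}
All points used below lie within $C\rho_0$ of $u_0$, and hence in $\cal B$. Steps 1--3 use no property of the solution $v$ other than (\ref{v}). Put $A=G'(v)$ and $x=u_0-v$. Let $P$ be the orthogonal projector onto $H_1=(\ker A)^\perp$, and let $A_1$ be the restriction of $A$ to $H_1$. By (\ref{gap}), $\|A_1^{-1}\|\le c_0$.

{\em Step 1: accuracy of the data.} During parts (b) and (c) of any stage $i\le k$,
\begin{equation}
\|r_i-A(u_i-v)\|\le C\eta_i^2\rho_i,\qquad\|W-AQ\|\le C\eta_i^2. \label{data}
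\end{equation}
The first bound follows from (A) and (\ref{v}). For the second, group the modes by the stage $j$ at which they were last measured. In one group, the error of the quotient (\ref{meas}) for $q_m$ is at most $C\rho_j/m$, and $\|G'(u_j)-A\|\le C\rho_j$. Since $\sum m^{-2}<\infty$, this group contributes at most $C\rho_j$ to the operator norm of $W-AQ$. By part (a), only stages with $\rho_j\le\eta_i^2$ occur, and the $\rho_j$ decrease geometrically. This proves (\ref{data}).

{\em Step 2: the modes stay away from $\ker A$.} We show by induction on $n$ that
\begin{equation}
\|(I-P)z\|\le\tfrac12\|z\|\qquad(z\in\cV_n). \label{trans}
\end{equation}
This is trivial for $n=0$. If it holds for $n$, then (\ref{gap}) and (\ref{data}) give
\begin{equation}
\|y\|\le2c_0\|Wy\|. \label{Wlow}
\end{equation}
Suppose that the test in part (b) calls for a new mode at stage $i$. Then $Z=\spn(r_i,w_1,\dots,w_n)$ has dimension $n+1$, so $q_{n+1}$ exists. For $z=\gamma r_i+Wy\in Z$, the test gives $|\gamma|\rho_i\le\|z\|/\eta_i$. Then (\ref{Wlow}) gives $\|y\|\le4c_0\|z\|/\eta_i$. Define the linear map
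\[
\Theta_iz=\gamma(u_i-v)+Qy .
\]
By (\ref{data}),
\begin{equation}
\|z-A\Theta_iz\|\le C\eta_i^2(|\gamma|\rho_i+\|y\|)\le C\eta_i\|z\|\qquad(z\in Z). \label{Th}
\end{equation}

No $w_j$ changes during part (b). Hence $Z$ contains all modes created so far in stage $i$, including $q_{n+1}$, and $\Theta_i$ is merely extended as $n$ grows. Define $\Theta$ on $\cV_{n+1}$ by letting it equal $\Theta_i$ on the span $U_i$ of the modes created in stage $i$, for each $i$. Put $D=I-A\Theta$. The spaces $U_i$ are mutually orthogonal, so (\ref{Th}) yields
\begin{equation}
\|D|_{U_i}\|\le C\eta_i,\qquad\|D\|\le C\sum_i\eta_i\le2C\eta_0. \label{D}
\end{equation}
Since $(I-P)A=0$, we have $(I-P)z=(I-P)Dz$. This proves (\ref{trans}) for $n+1$.

{\em Step 3: the modes span one Krylov space.} Suppose that $n$ modes have been created. If $q_{j+1}$ was created in stage $i$, then $u_i-u_0\in\cV_j$. Therefore
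\begin{equation}
\Theta\cV_{j+1}\subset\mathbb Rx+\cV_j\qquad(j<n). \label{flag}
\end{equation}
By (\ref{trans}) we can define $\hat D$ on $H_1$ by $\hat DPz=PDz$ for $z\in\cV_n$, and $\hat D=0$ on the orthogonal complement of $P\cV_n$. Then $s_j(\hat D)\le2s_j(D)$ for all $j$. Put
\begin{equation}
\tA=(I-\hat D)^{-1}A_1. \label{tA}
\end{equation}
For $z\in\cV_n$ we have $A_1P\Theta z=(I-\hat D)Pz$, that is, $\tA^{-1}Pz=P\Theta z$. So (\ref{flag}) gives
\[
\tA^{-1}P\cV_{j+1}\subset\mathbb RPx+P\cV_j .
\]
The left side has dimension $j+1$, so the two sides are equal. By induction on $j$,
\[
P\cV_j=\spn(\tA Px,\dots,\tA^jPx).
\]
Consequently, for $j\le n$,
\begin{equation}
\delta_j\equiv\dist(Px,P\cV_j)=\min\{\|p(\tA)Px\|:\ \deg p\le j,\ p(0)=1\}. \label{kry}
\end{equation}

We next relate $\delta_j$ to the test in part (b). At a stage $i\le k$ with $j$ modes present, $u_i-v\in x+\cV_j$. So there is $y$ with $\|P(u_i-v-Qy)\|=\delta_j$. By (\ref{v}), $\delta_j\le3c_0\rho_i$, and then $\|y\|\le C\rho_i$ by (\ref{trans}). Now (\ref{data}) gives $\|r_i-Wy\|\le C\delta_j+C\eta_i^2\rho_i$. Hence
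\begin{equation}
\eta_i\rho_i\le C\delta_j\qquad\text{whenever $q_{j+1}$ is created in stage $i$.} \label{test}
\end{equation}

{\em Step 4: end of the induction.} Let $a\ge1/c_0$ be a bound for $\|G'\|$ in $\cal B$. Then $\|I-A_1^2/a^2\|\le1-(ac_0)^{-2}$. By (\ref{D}) and (\ref{tA}), $\|I-\tA^2/a^2\|\le\vartheta$ for a fixed $\vartheta<1$. Thus (\ref{kry}) gives
\[
\delta_{n_k+2j}\le\vartheta^j\delta_{n_k}\le3c_0\vartheta^j\rho_k
\]
for as long as the corresponding modes exist. Comparing with (\ref{test}), we see that part (b) ends and that
\begin{equation}
n_{k+1}-n_k\le C\log(1/\eta_k). \label{len}
\end{equation}
In part (c), $\|Wy\|\le\rho_k$, so $\|y\|\le2c_0\rho_k$ by (\ref{Wlow}). By (A) and (\ref{data}),
\[
G(u_{k+1})=r_k-Wy+O(\eta_k^2\rho_k).
\]
This proves (\ref{ind}) for $i=k$.

It follows that $u_k$ converges to a solution $u_\infty$, and that
\begin{equation}
\rho_k\le2^{-k^2/2}\rho_0,\qquad\|u_k-u_\infty\|\le3c_0\rho_k,\qquad n_k=O(k^2). \label{all}
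\end{equation}
From here on, constants may depend on $u_0$. We may assume that no $r_k$ vanishes.

{\em Step 5: the limiting operator.} By (\ref{all}), $v=u_\infty$ satisfies (\ref{v}) for all $k$. With this $v$, the bound (\ref{D}) extends $D$ to the closed span of all the modes. Formula (\ref{tA}) then defines a single operator $\tA$ for which (\ref{kry}) holds for every $j$ up to the total number of modes.

On the part of that span orthogonal to $\cV_{n_k}$, the norm of $D$ is at most $C\eta_k$. Since $n_k=O(k^2)$, we get $s_j(D)=O(e^{-c\sqrt j})$ for some $c>0$. The same bound holds for
\[
\tA-A_1=(I-\hat D)^{-1}\hat DA_1 .
\]
In case (ii), the kernel of $A$ is finite-dimensional, so passing to $H_1$ does not change (\ref{weyl}). Theorem 1 therefore applies to $\delta_j$ in both cases.

{\em Step 6: counting the evaluations.} A measurement made at stage $i$ is replaced by stage $k$ only if $\rho_i>4^{-k}\rho_0$. By (\ref{all}), this requires $i<2\sqrt k$. Stage $i$ makes at most $n_{i+1}$ measurements, and each is replaced at most once. So up to stage $k$, part (a) costs at most
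\[
\sum_{i<2\sqrt k}n_{i+1}=O(k^{3/2})
\]
evaluations.

Let the $\nu$th evaluation fall in stage $k$, and let $n\le\nu$ modes have been measured by then. If $k\ge\nu^{3/5}$, then (\ref{all}) gives $\varepsilon_\nu\le C\,2^{-\nu^{6/5}/2}$, which is smaller than either bound requires. If $k<\nu^{3/5}$, then $n\ge\nu-O(\nu^{9/10})$. The mode $q_n$ was created in some stage $i\le k$, so (\ref{test}) gives
\[
\varepsilon_\nu\le3c_0\rho_i\le C\,2^k\delta_{n-1}.
\]
Here $k=o(\nu)$ and $(\nu-n)\log\nu=o(\nu)$. Statements (i) and (ii) now follow from the corresponding statements of Theorem 1. \hfill$\Box$

\head{Remark} The proof is unchanged if (\ref{meas}) is replaced by the exact product $w_j=G'(u_k)q_j$, which is cheap to compute for Eq.~(\ref{eq}).

\medskip
It remains to see whether keeping the old modes is a real gain. Consider the Newton--Krylov method with the standard stopping rule for quadratic convergence \cite{DES}:
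\begin{equation}
\begin{gathered}
u_{k+1}=u_k+\Delta_k,\qquad \Delta_k\in\spn\{G'(u_k)^jr_k:\ 0\le j<m_k\},\\
\|r_k+G'(u_k)\Delta_k\|\le\|r_k\|^2 .
\end{gathered}\label{NK}
\end{equation}
Step $k$ is charged $m_k$ evaluations. The correction $\Delta_k$ may be chosen by any deterministic rule, such as conjugate gradients or MINRES, from the residuals and Jacobians at $u_0,\dots,u_k$.

\head{Theorem 4} {\em Fix $\alpha$, $\kappa_\pm$ and a method (\ref{NK}). There are a map $G$ on $\ell^2$ and a starting point to which Theorem 3(ii) applies, but for which the iterates (\ref{NK}) satisfy
\[
\liminf_{k\to\infty}\ \nu_k^\alpha\,\|u_{k+1}-u_*\|^{1/\nu_k}\ge4^\alpha\Gamma,\qquad\nu_k=m_0+\dots+m_k .
\]}

\head{Proof.} Let $A=I-J$ with $J$ from (\ref{jac}), and let $f_j$ be the standard basis of $\ell^2$. Take a small $\rho_0\le1/32$ and put $\rho_{k+1}=\rho_k^2$. Start from $u_0=0$ and $G_0(u)=\rho_0f_1+Au$.

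Suppose that $G_k(u)=\rho_kf_1+A(u-u_k)$ for $\|u-u_k\|\le4\rho_k$, and let $u_{k+1}$ be the next iterate for $G_k$. Then $\rho_k/2\le\|\Delta_k\|\le3\rho_k$. The vector $b_k=\rho_{k+1}f_1-G_k(u_{k+1})$ has norm at most $2\rho_k^2$. Fix a smooth function $\chi$ equal to $1$ on $[0,1/64]$ and to $0$ on $[1/16,\infty)$, and put
\[
G_{k+1}=G_k+\nabla\psi_k,\qquad
\psi_k(u)=\chi\big(\|u-u_{k+1}\|^2/\rho_k^2\big)\,(b_k,u-u_{k+1}).
\]
Then $G_{k+1}$ has the assumed form in the ball of radius $\rho_k/8\ge4\rho_{k+1}$ about $u_{k+1}$. The supports of the $\psi_k$ are nested, and that of $\psi_k$ does not contain $u_k$. So $G$ is unchanged near $u_0,\dots,u_k$.

The Hessians of the $\psi_k$ are supported in disjoint spherical shells. Their norms are $O(\rho_k)$, and their Lipschitz constants are $O(1)$. Hence $G=\lim G_k$ satisfies (A) with absolute constants, and $1/4\le G'\le2$ if $\rho_0$ is small. Its only zero is $u_*=\lim u_k$, at which $G'(u_*)=A$, and (B) holds with $c_0=4$. Thus Theorem 3(ii) applies when $\rho_0$ is small enough. The method (\ref{NK}) produces the points $u_k$, and $\|u_k-u_*\|\ge\rho_k/2$.

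Since $\Delta_k\in\spn(f_1,\dots,f_{m_k})$ and $\|\Delta_k+\rho_kA^{-1}f_1\|\le2\rho_k^2$, we have $y_{m_k+1}\le2\rho_k$. So $m_k\ge\bar m_k$, where $\bar m_k$ is the least $m$ with $y_{m+1}\le2\rho_k$. By (\ref{y}),
\[
\log\rho_k=-\alpha\bar m_k\log\bar m_k+\bar m_k\log\Gamma+o(\bar m_k),
\]
and therefore $\bar m_{k+1}/\bar m_k\to2$. Put $\bar\nu=\sum_{i\le k}\bar m_i$ and $p_i=\bar m_i/\bar\nu$. Then $p_{k-j}\to2^{-j-1}$ for each fixed $j$. Since $\rho_{k+1}=\rho_0\prod_{i\le k}\rho_i$,
\[
\frac{\log\rho_{k+1}}{\bar\nu}+\alpha\log\bar\nu=\log\Gamma+\alpha\sum_{i\le k}p_i\log\frac1{p_i}+o(1).
\]
By Fatou's lemma, the lower limit of the last sum is at least $\sum_{j\ge1}j2^{-j}\log2=\log4$. Finally, $\nu_k\ge\bar\nu$, and $\nu^\alpha\rho^{1/\nu}$ increases with $\nu$ when $\rho<1$. \hfill$\Box$

\section{Examples of complete mode elimination}

We now evaluate the rates analytically for three equations considered in \cite{ME}. Their nonlinearities are cubic and $d\le2$, so (A) holds in the Sobolev space $H^1$.

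First let $N=M=\mu-\nabla^2$ with $\mu>0$, and let $V=F_u({\bf x},u_\infty)$ be bounded and exponentially decaying. Then $K=M^{-1}V$. Weyl's law for this operator \cite{BS} states that (\ref{weyl}) holds with
\[
\alpha=2/d,\qquad\kappa_\pm=(2\pi)^{-d}\,b_d\int V_\pm^{d/2}\,d{\bf x},
\]
where $b_d$ is the volume of the unit ball. If $V\ge0$, then $\xi=2\zeta$ in (\ref{Gam}), and we obtain the following values.
\[
\begin{array}{c|c|c|c}
d&\Gamma&\Gamma/\Gamma_{\rm M}&4^{2/d}\\ \hline
1&\frac{e^2}{16}\big(\int V^{1/2}\,dx\big)^2&\pi^2/16&16\\[3pt]
2&\frac{e}{8\pi}\int V\,d{\bf x}&1/2&4\\[3pt]
3&\frac14\big(\frac{e}{8\pi}\int V^{3/2}\,d{\bf x}\big)^{2/3}&\frac14(3\pi/4)^{2/3}&4^{2/3}
\end{array}
\]
Here $\Gamma_{\rm M}=(e\kappa_+)^{2/d}$ is the constant that follows from Moret's bound $\prod_{j\le n}s_j(K)s_j(A^{-1})$ on the relative residual of a linear problem \cite{Mo}. The last column is the factor in Theorem 4.

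\head{Example 4.1} For $u_{xx}+u^3=u$, the soliton is $\sqrt2\,{\rm sech}\,x$ and $V=6\,{\rm sech}^2x$. The eigenvalues of $K$ are $6/(j(j+1))$, $j\ge1$, and they are simple. The first corresponds to the unstable mode and the second to the translational mode, so (B) holds. With these two removed, the spectrum of $I-K$ has endpoints $1/2$ and $1$. Thus the Petviashvili method with the optimal step has the convergence factor $1/3$. Complete mode elimination gives instead
\[
\varepsilon_\nu\le\Big(\frac{3\pi^2e^2+o(1)}{8\,\nu^2}\Big)^{\nu}.
\]

\head{Example 4.2} Consider
\[
\nabla^2u+V_0\,({\rm sech}\,x\ {\rm sech}\,y)^2u+u^3=\mu u,\qquad V_0>0,\quad\mu>0 .
\]
To reach its second nonfundamental solution by mode elimination, five unstable modes had to be found by experiment in \cite{ME}. Theorem 3 applies to every nondegenerate solution of this equation, with no information on its unstable modes. The constant depends on the solution only through its power:
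\[
\Gamma=\frac{e}{8\pi}\Big(4V_0+3\int u^2\,d{\bf x}\Big).
\]

\head{Example 4.3} The slowest convergence in \cite{ME} occurred for the lattice equation
\[
\nabla^2u+V_{\rm p}({\bf x})\,u+u^3=\mu u,
\]
with a smooth nonconstant periodic $V_{\rm p}$ and with $\mu=\mu_0+\epsilon^2$ close to the edge $\mu_0$ of the semi-infinite gap. For a nondegenerate solution, Theorem 3(i) disposes of all discrete modes. The term $3u^2$ is a compact perturbation, so the rate depends only on the spectrum $\Sigma$ of $N^{-1}M$, where now $M=\mu-\nabla^2-V_{\rm p}$. We may therefore choose $N$ with regard to $M$ alone.

Let $\phi>0$ be the periodic Bloch function at the band edge. We use the classical ground-state factorization, which was applied to periodic eigenvalue solvers in \cite{ST}:
\begin{equation}
\int\phi w\,M(\phi w)\,d{\bf x}=\int\phi^2\big(|\nabla w|^2+\epsilon^2w^2\big)\,d{\bf x}. \label{gs}
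\end{equation}
Take $N^{-1}=\phi\,(\epsilon^2-\nabla^2)^{-1}\phi$, which costs one pair of Fourier transforms. The quadratic form of $N$ is the right side of (\ref{gs}) without the weight $\phi^2$. Hence $\Sigma\subset[\phi_{\min}^2,\phi_{\max}^2]$, and
\[
\limsup\varepsilon_\nu^{1/\nu}\le\frac{\phi_{\max}-\phi_{\min}}{\phi_{\max}+\phi_{\min}}\qquad\text{for every }\epsilon>0 .
\]
Thus the asymptotic convergence factor stays away from $1$ as $\mu\to\mu_0$. The neighborhood of convergence, and the number of evaluations needed before this rate sets in, may still depend on $\epsilon$.

\section{Summary}

In Section 2, we found the constant $\Gamma$ of superlinear convergence from the Weyl coefficients of the linearized operator. We showed that this constant survives non-self-adjoint perturbations of lower order, and that no deterministic method can guarantee a smaller one.

In Section 3, we proved that the complete mode elimination attains this constant for the nonlinear equation, with all evaluations counted. It does so for fundamental and nonfundamental waves alike, and in the presence of zero modes due to symmetries. For the quadratically convergent Newton--Krylov method, the worst-case constant is at least $4^{2/d}$ times larger. When the linearized operator has a nontrivial essential spectrum, the convergence factor of our method is bounded in terms of that spectrum alone.

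These results are local and asymptotic, and they assume exact arithmetic. Optimality refers to the worst case over all problems with given Weyl coefficients; a particular equation may allow faster convergence. The method stores two functions per mode, and the cost of the associated linear algebra is not included in $\nu$. We have not tested the method numerically.

\end{document}
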